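# Greedy-Biased Sampling in Monte Carlo Exploring Starts: Iterated Elimination and Persistent Cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks whether Monte Carlo Exploring Starts (MCES) finds an optimal policy when it updates greedy actions more often than other actions. Oliviers and Vinnicombe (2026b) proposed such greedy dominance as a sufficient condition for convergence and left the proof open.

We treat the states of a Markov decision process as players and adapt the iterated elimination argument for mean-based learners in games. Fix a finite episodic process, a discount factor below one, and a lower bound on how often each state is sampled. We prove that MCES with a scalar step size converges almost surely once the bias towards greedy starts is large enough. This holds for initial-visit and first-visit updates, and exploration does not have to vanish. We also disprove the conjecture as stated: for every discount factor above 1/2, there is a process on which no dominance ratio is sufficient by itself.

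Greedy bias therefore stabilizes Monte Carlo control, but the amount needed depends on how evenly the states are sampled.

## 1 Introduction

Monte Carlo Exploring Starts is one of the simplest reinforcement learning algorithms. It picks a state and an action, follows the current greedy policy from there, and moves its action-value estimates towards the observed returns. Sutton and Barto (2018, p. 99) call its convergence "one of the most fundamental open theoretical questions in reinforcement learning".

The answer depends on which pairs are updated. The initial-visit version converges if all actions of a state are updated equally often (Oliviers and Vinnicombe 2026a). It can fail if updates favor non-greedy actions (Bertsekas and Tsitsiklis 1996, Wang et al. 2022). In practice, updates favor *greedy* actions, because every step of an episode after the first is greedy. On the basis of experiments, Oliviers and Vinnicombe (2026b, Section 5) suggest that MCES converges whenever the greedy action of each state receives at least as large an effective update as every other action. We call this the *greedy-dominance conjecture*.

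We approach it through learning in games. Bichler, Durmann, and Oberlechner (2024) prove that mean-based learners converge to correlated rationalizable actions by an induction over epochs. If play lies in a given set during most of an epoch, then poor responses to that set fall behind by a fixed margin. The margin keeps them out of play in the next epoch. We apply this idea with the states as players.

### 1.1 Contributions

We settle the conjecture and prove a corrected version of it.

First, we prove convergence under a sufficiently strong greedy bias (Theorem 1). The start distribution may depend on the history. To our knowledge, this is the first guarantee for first-visit MCES with persistent exploration that needs no feed-forward structure, lookahead, or discount factor below 1/2. The main difficulty is that MCES is not mean-based: different actions are evaluated at different times. We show that the value of the greedy policy nevertheless stays on long plateaus. These plateaus serve as the epochs of the elimination argument.

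Second, we show that the conjecture is false, even if greedy actions are updated $\kappa$ times as often as the others for an arbitrarily large $\kappa$ (Theorem 2). The counterexample exists for every discount factor $\gamma>1/2$. None exists for $\gamma<1/2$ (Delattre and Fournier 2025).

### 1.2 Organization of the Paper

Section 2 reviews earlier work and Section 3 defines the model. Sections 4 and 5 state the two results, and Section 6 concludes. Both theorems are proved in Appendix A.

## 2 Related Work

Our question comes from reinforcement learning, and our method comes from learning in games. We review each in turn.

### 2.1 Monte Carlo Control

Tsitsiklis (2002) proved convergence under uniform updates, and Liu (2021) treated the undiscounted case. Oliviers and Vinnicombe (2026a) showed that, for initial-visit updates, uniformity within each state suffices. Their proof tracks policies rather than estimates, and it uses a short run of favorable episodes to move away from a tie. We use the same device in Lemma 4.

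For updates along the whole trajectory, convergence is known under feed-forward structure (Wang et al. 2022), with lookahead (Winnicki and Srikant 2023), and for $\gamma<1/2$ (Delattre and Fournier 2025).

On the negative side, Chen (2026) gives a cycling example for the state-value recursion. Oliviers and Vinnicombe (2026b) exhibit failures of MCES in which greedy actions are sampled more often. There, sample-average step sizes reverse the effective bias, so these examples are consistent with their conjecture.

### 2.2 Learning in Games

Mean-based algorithms were introduced by Braverman et al. (2018). The induction over epochs was developed for auctions by Feng et al. (2021) and Deng et al. (2022), and for general games by Bichler et al. (2024).

Two older ideas enter our first step. A learner who updates only its best-looking action abandons that action only after its estimate has fallen to the level of another (Sarin and Vahid 1999). In fictitious play, a switch is an improvement against current play (Monderer and Sela 1997). We need a version of the second principle that survives noise and switching on many time scales.

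## 3 Model

We first fix notation and then describe the algorithm and the sampling conditions.

### 3.1 Basic Definitions and Notation

A Markov decision process (MDP) has a finite set $S$ of nonterminal states, a finite action set $A$ with $|A|\ge2$, and a discount factor $\gamma\in(0,1)$. Each pair $(s,a)$ determines the joint law of a bounded reward $r$ and a next state $s'$, which may be terminal. We assume that every deterministic stationary policy terminates almost surely.

Let $v_\pi\in\mathbb R^S$ be the value of such a policy $\pi$, with value zero at termination. Let $\mathcal V$ be the finite set of these vectors, ordered componentwise. For $v\in\mathcal V$, put
$$q_v(s,a)=\mathbb E[r+\gamma v(s')\mid s,a],\qquad B_v=\{(s,a):q_v(s,a)\ge v(s)\}.$$
A policy *lies in* $B_v$ if all its pairs do. The sets $B_v$ take the place of the rational response sets in games. We write $q^*$ for the optimal action values.

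### 3.2 Monte Carlo Exploring Starts

Before episode $k$, the algorithm holds a table $Q_k$ and a deterministic policy $\pi_k$ that is greedy for $Q_k$. It draws a start pair from a distribution $\mu_k$, which may depend on the history, and then follows $\pi_k$. The update is
$$Q_{k+1}(s,a)=Q_k(s,a)+\alpha_k I_k(s,a)\big(G_k(s,a)-Q_k(s,a)\big).$$
Here $G_k(s,a)$ is the discounted return from the first occurrence of the pair. With *initial-visit* updates, $I_k$ is the indicator of the start pair. With *first-visit* updates, it is the indicator of all pairs in the episode.

The step sizes $\alpha_k\in(0,1]$ are deterministic and nonincreasing, with
$$\sum_k\alpha_k=\infty,\qquad \sum_k\alpha_k^2<\infty,\qquad \alpha_{k+1}/\alpha_k\to1 .$$
An example is $\alpha_k=(k+k_0)^{-\omega}$ with $k_0\ge0$ and $\omega\in(1/2,1]$.

### 3.3 Sampling Conditions

**Definition 1 (Greedy dominance).** The starts are *$\kappa$-dominant* if $\mu_k(s,\pi_k(s))\ge\kappa\,\mu_k(s,a)$ for all $k$, $s$, and $a\ne\pi_k(s)$. They are *strictly exploring* if all $\mu_k(s,a)$ are bounded below by a positive constant.

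For initial-visit updates, the effective update of a pair is $\alpha_k\mu_k(s,a)$. The conjecture thus predicts convergence under strictly exploring, 1-dominant starts.

**Definition 2 ($(\sigma,\varepsilon)$-run).** For $\sigma,\varepsilon\in(0,1]$, a run of MCES is a *$(\sigma,\varepsilon)$-run* if the following hold for all $k$:

1. $\mu_k(s,\pi_k(s))\ge\sigma$ for every state $s$.
2. $\sigma\varepsilon\le\mu_k(s,a)\le\varepsilon$ for every non-greedy pair.
3. Given the history through episode $k$, with probability at least $\sigma$ the policy $\pi_{k+1}$ agrees with $\pi_k$ at all states where nothing was updated.

Condition 3 only concerns ties. It holds if ties are broken in a fixed order, or if the policy is recomputed only at updated states. It also holds for uniformly random tie-breaking when $\sigma\le|A|^{-|S|}$.

## 4 Convergence with Greedy-Biased Starts

We state the main result informally here. The formal version is in Appendix A.2.6.

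**Theorem 1 (Informal version).** *Fix an MDP and $\sigma>0$. If $\varepsilon$ is below a positive threshold, then every $(\sigma,\varepsilon)$-run converges almost surely to $q^*$, and its greedy policy is optimal from some episode on.*

**Corollary 1.** *Fix an MDP and $\nu>0$. Suppose that each state starts each episode with conditional probability at least $\nu$. Suppose also that the greedy start action is $\kappa$ times as likely as each other action, and that ties are broken in one of the three ways above. Then MCES converges almost surely to $q^*$ for all sufficiently large $\kappa$.*

This follows by taking $\varepsilon=1/(\kappa+|A|-1)$ and $\sigma=\nu|A|^{-|S|}$.

## 5 A Counterexample to the Conjecture

**Theorem 2.** *For every $\gamma\in(1/2,1)$, there are a two-action MDP and an initial table with the following property. For all $\kappa\ge1$ and $p<1$, if $\sum_k\alpha_k^2$ is small enough, then there are strictly exploring, $\kappa$-dominant starts under which initial-visit MCES satisfies*
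$$\mathbb P(\pi_k\text{ is suboptimal for every }k)\ge p.$$
*The tie-breaking rule is arbitrary.*

The starts in the proof satisfy conditions 1 and 2 of Definition 2 with $\varepsilon=1/\kappa$ and some $\sigma>0$. On this MDP, every $\sigma$ thus admits an $\varepsilon$ that guarantees convergence, and every $\varepsilon$ admits a $\sigma$ for which convergence can fail. The dependence of the threshold on $\sigma$ in Theorem 1 cannot be removed.

## 6 Conclusions

Greedy dominance alone does not make MCES converge. Rarely sampled states can store outdated estimates, and these can carry a bad decision around the state space forever. When exploration is slow compared with the sampling of every state, the algorithm instead eliminates actions in rounds and reaches an optimal policy.

Our threshold comes from a compactness argument and is not explicit. Theorem 1 also does not cover sample-average step sizes or $\gamma=1$.

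## A Proofs

### A.1 Properties of Policies

**Lemma 1.** *(a) If $\pi$ and $\pi'$ agree outside $D\subseteq S$ and $v_{\pi'}\ge v_\pi$ on $D$, then $v_{\pi'}\ge v_\pi$ everywhere. (b) If $\pi$ lies in $B_v$, then $v_\pi\ge v$.*

*Proof.* Let $P_\pi$ be the substochastic transition matrix of $\pi$. In (a), $f=v_{\pi'}-v_\pi$ satisfies $f=\gamma P_\pi f$ outside $D$. In (b), $f=v_\pi-v$ satisfies $f\ge\gamma P_\pi f$. In both cases, a negative minimum would satisfy $\min f\ge\gamma\min f$, which is impossible. ∎

**Lemma 2.** *For every $\delta>0$ there is $p_\delta>0$ such that, for all $\pi$ and $s_0$, the following has probability at least $p_\delta$: in an episode that follows $\pi$ from $s_0$, every visited state $s$ has first-visit return at least $v_\pi(s)-\delta/2$.*

*Proof.* Call a step from $s$ favorable if $r+\gamma v_\pi(s')\ge v_\pi(s)$. The two sides are equal in expectation, so such a step has positive probability.

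Fix $M$. Require that the $M$ steps after each first visit to a state be favorable, unless the episode ends sooner. Require every other step to follow a shortest path to termination in the transition graph of $\pi$. Such an episode ends within $|S|(M+|S|)$ steps, so the requirements hold with positive probability. By telescoping, each first-visit return is at least $v_\pi(s)-O(\gamma^M)$. Choose $M$ large and take the minimum over the finitely many $(\pi,s_0)$. ∎

### A.2 Convergence with Greedy-Biased Starts

#### A.2.1 Proof Sketch

**Step 1** (Propositions 1 and 2). Estimates of non-greedy actions can rise only through exploration. The greedy policy can deteriorate noticeably only if these estimates fall by a definite amount. Deteriorations are therefore rare, and the value of the greedy policy forms plateaus.

**Step 2** (Proposition 3). If the value is $v$ during most of an epoch, then actions outside $B_v$ fall behind by a fixed margin and stop being greedy.

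**Step 3** (Proposition 4). Either this state of affairs lasts forever, or an epoch with a strictly larger value follows. The second case can occur only finitely often.

#### A.2.2 Notation and Formal Setting

Fix the MDP and $\sigma$. Constants $C$ depend only on them and may change from line to line. We assume $\varepsilon\le1/10$.

Scale the rewards so that returns lie in $[-1/2,1/2]$. Each pair almost surely receives infinite total step size, so its entry enters $[-1,1]$ and stays there. By conditioning on the past at such a time, we may assume $|Q_k|\le1$ throughout.

Let $\mathcal F_k$ be the history that determines $Q_k$, $\pi_k$, and $\mu_k$. Write $v_k=v_{\pi_k}$ and $p_k(s,a)=\mathbb E[I_k(s,a)\mid\mathcal F_k]$. The Markov property gives
$$\mathbb E[I_k(s,a)G_k(s,a)\mid\mathcal F_k]=p_k(s,a)\,q_{v_k}(s,a).\tag{1}$$
We omit the action from $I_k,G_k,p_k$ when it is $\pi_k(s)$. Thus $p_k(s)\ge\sigma$. A non-greedy pair can occur only at the start of an episode, so its update probability lies in $[\sigma\varepsilon,\varepsilon]$. Let $e_k$ indicate a non-greedy start.

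Episode $k$ occupies the interval $[t_k,t_{k+1})$ of *fast time*, where $t_k=\sum_{j<k}\alpha_j$. *Slow time* is fast time multiplied by $\varepsilon$. The *weight* of a set of episodes is the sum of their step sizes.

If $(\xi_k)$ is bounded and $\xi_k$ is $\mathcal F_{k+K}$-measurable for a fixed $K$, then
$$\sum_k\alpha_k\big(\xi_k-\mathbb E[\xi_k\mid\mathcal F_k]\big)\quad\text{converges almost surely.}\tag{2}$$
Indeed, each residue class modulo $K$ gives an $L^2$-bounded martingale. We use (2) for countably many sequences, defined in the same way for every run. A sample path is *regular* if all these series converge. *Late* means after a finite time that may depend on the path.

Let $V_k(s)$ and $m_k(s)$ be the largest and second largest entries of $Q_k(s,\cdot)$, counted with multiplicity. Their difference is the *gap* $X_k(s)$. Define the *resting values* and the *loss* by
$$\rho_k(s,a)=\min\Big\{Q_k(s,a),\max_{b\ne a}Q_k(s,b)\Big\},\qquad \ell_k=\|\rho_{k+1}-\rho_k\|_1+\alpha_ke_k .$$
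The resting value is $m_k(s)$ for the greedy action and $Q_k(s,a)$ for the others. The loss of an interval is the sum of $\ell_k$ over the episodes that begin in it.

**Lemma 3.**

*(a) If $e_k=0$, then $\rho_{k+1}\le\rho_k$. If also $\pi_{k+1}(s)\ne\pi_k(s)$, then $X_{k+1}(s)\le\ell_k$.*

*(b) The increments of $X_k(s)$ and $V_k(s)$ both equal $\alpha_kI_k(s)(G_k(s)-V_k(s))$ up to an error of at most $C\ell_k$.*

*(c) On a regular path, every late interval of slow length at most 2 has loss at most $C$.*

*Proof.* (a) Only greedy entries change. For a non-greedy action, $\rho_{k+1}(s,a)\le Q_k(s,a)$. For the greedy action, $\rho_{k+1}(s,a)\le m_k(s)$. After a switch we have $V_{k+1}(s)=m_k(s)$. Hence $X_{k+1}(s)=m_k(s)-m_{k+1}(s)\le\ell_k$, because $m_k(s)=\max_a\rho_k(s,a)$.

(b) Use $X_k(s)=\sum_aQ_k(s,a)-\sum_a\rho_k(s,a)$ and $V_k=X_k+m_k$.

(c) By (a), $\ell_k\le\sum_{s,a}(\rho_k-\rho_{k+1})(s,a)+C\alpha_ke_k$. The first term telescopes. For the second, use $\mathbb E[e_k\mid\mathcal F_k]\le C\varepsilon$ and (2). ∎

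#### A.2.3 Step 1: The Greedy Value Forms Plateaus

**Proposition 1.** *For every $\eta>0$ there is $\lambda(\eta)>0$ with the following property. On a regular path with $\varepsilon\le\lambda(\eta)$, consider a late fast interval of length 3 with loss at most $\lambda(\eta)$. On it, the greedy value agrees with a nondecreasing $\mathcal V$-valued function outside a set of measure at most $\eta$.*

*Proof.* Suppose this fails for some $\eta$. For each $n$, there is then a regular path of a run with $\varepsilon\le1/n$ that has arbitrarily late violating intervals of loss at most $1/n$. Choose one such interval $J_n$ so late that, uniformly on $J_n$ as $n\to\infty$:

- $\alpha_k\to0$ and $\alpha_{k+1}/\alpha_k\to1$;
- for each fixed series in (2), the sums over subintervals of $J_n$ tend to zero.

The loss tends to zero, so along a subsequence $m_k$ converges uniformly on $J_n$ to a constant vector $m$. Fix a rational $\delta\in(0,1)$ such that
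$$v(s)=m(s)\quad\text{or}\quad|v(s)-m(s)|>3\delta\qquad\text{for all }v\in\mathcal V,\ s\in S.\tag{3}$$
Lemma 6 below, applied to $J_n$ with $D=S$, shows that along a further subsequence the shifted greedy values converge in measure to a nondecreasing function. As $\mathcal V$ is finite, this is a contradiction. ∎

The next three lemmas concern this sequence $J_n$. Call episode $k$ a *change* if $v_{k+1}\ne v_k$.

**Lemma 4.** *The weight of the changes in $J_n$ tends to zero.*

*Proof.* Fix an integer $K$ and put $R=|\mathcal V|$. Any bounded number of episodes at the ends of $J_n$ has weight $o(1)$, and we ignore them.

*Two rare events.* Let $H_k$ be the event that some state has $X_k(s)\le\delta\alpha_k$ and $v_k(s)\le V_k(s)-2\delta$. On $H_k$, with probability bounded below, the episode starts at $(s,\pi_k(s))$ and returns at most $v_k(s)$. The resting value of that pair then falls by at least $\delta\alpha_k$. Applying (2) to $\ell_k/\alpha_k$ shows that the episodes with $H_k$ have weight $o(1)$. The episodes with $\ell_k>\delta\alpha_{k+1}$ also have weight $o(1)$, because the total loss is $o(1)$.

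*Lucky segments.* The *segment* starting at episode $i$ runs up to and including the first change. If none occurs within $K$ episodes, the segment consists of these $K$ episodes and is *idle*. Put
$$\xi_l(s)=I_l(s)\big(G_l(s)-v_l(s)+\delta\big).$$
The segment is *lucky* if all its starts are greedy and if, for every episode $j$ in it and every state $s$, one of the following holds:

- $s$ was not updated in episodes $i,\dots,j$, and $\pi_{j+1}(s)=\pi_i(s)$;
- $\sum_{l=i}^j\xi_l(s)>0$.

We claim that, for large $n$, a segment is lucky with conditional probability at least some $c>0$ that does not depend on $K$. Require the first $M|S|$ episodes from $i$ to start at the greedy pairs of all states in rotation. Require also that they have the outcome in Lemma 2 and the tie-breaking outcome in Definition 2. This has probability at least $(\sigma^2p_\delta)^{M|S|}$. The conditions above hold during these episodes, and afterwards each sum is at least $M\delta/2$.

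Later increments satisfy $|\xi_l(s)|\le3$, and by (1) their conditional means are at least $\sigma\delta$. By Azuma's inequality, the probability that some sum ever becomes nonpositive is at most
$$|S|\sum_{j\ge1}\exp\Big(-\frac{(M\delta/2+j\sigma\delta)^2}{72j}\Big).$$
This is at most $1/2$ for a suitable $M$ independent of $K$. A non-greedy start within $K$ further episodes has probability at most $CK/n\le1/4$. The claim follows.

*Lucky segments improve the policy.* Consider a lucky segment with value $v$ that ends in a change $j$. We first show that no state with $v(s)>m(s)$ switches its action in this segment.

This is clear if $X_i(s)>2K\alpha_i$. Otherwise, (3) gives $V_l(s)\le m_i(s)+4K\alpha_i\le v(s)-\delta$ throughout the segment, for large $n$. Until a switch, the greedy entry therefore gains at least $\alpha_l\xi_l(s)$ in episode $l$. The step sizes are nonincreasing, so summation by parts shows that its total gain is positive from its first update on. The other entries are unchanged. Hence there is no switch.

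Thus $v\le m$ on the set $D$ of states where $\pi_j$ and $\pi_{j+1}$ differ. Suppose that $\ell_j\le\delta\alpha_{j+1}$ and that $H_{j+1}$ fails. By Lemma 3(a), every $s\in D$ then satisfies
$$v_{j+1}(s)>V_{j+1}(s)-2\delta>m(s)-3\delta .$$
By (3), $v_{j+1}\ge m\ge v$ on $D$. By Lemma 1(a), the change is a strict improvement.

*Counting.* Call a change *marked* if the $R$ consecutive segments after it are lucky. By (2), the weight of the marked changes is at least $c^R$ times the weight of all changes, minus $o(1)$.

There cannot be $R$ strict improvements in a row. So one of the $R$ segments after a marked change is idle, or it ends in a change $j$ with $\ell_j>\delta\alpha_{j+1}$ or $H_{j+1}$. Charge the marked change to the first such segment. That segment begins directly after a change, and it is charged at most $R$ times.

Idle segments that begin directly after a change are disjoint, so their first episodes have total weight at most $3/K+o(1)$. The last episodes of the other charged segments have weight $o(1)$. Step sizes at distance at most $RK+1$ have ratio $1+o(1)$. The weight of all changes is therefore at most $3R/(Kc^R)+o(1)$. Since $K$ is arbitrary, the lemma follows. ∎

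**Lemma 5.** *After trimming $o(1)$ from its ends, $J_n$ can be cut into blocks of episodes with nonincreasing lengths. These lengths tend uniformly to zero, and the ratios of consecutive lengths tend uniformly to one. There are functions $z_n\ge0$ with $\int_{J_n}z_n\to0$ such that $z_n\ge1$ on every block containing a change. On every block $b$ and for every $s$,*
$$\Big|\sum_{k\in b}\Big[X_{k+1}(s)-X_k(s)-\alpha_kp_k(s)\big(v_k(s)-m(s)-X_k(s)\big)\Big]\Big|\le\int_b z_n.\tag{4}$$

*Proof.* First use blocks of $K$ episodes that start at multiples of $K$. On each block, let $z_n$ be the largest left side of (4) divided by the block's length. Add one if the block contains a change.

By (1) and Lemma 3(b), the left side of (4) has three sources. The loss and the difference $m_k-m$ contribute $o(1)$ in total. The third source is a martingale sum. On a block starting at $k$, its conditional expected absolute value is at most $C\alpha_k\sqrt K$. By (2), these absolute values add up to at most $C/\sqrt K+o(1)$.

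By Lemma 4, the blocks containing a change have total length $o(1)$. Now let $K=K_n\to\infty$ slowly enough. ∎

Few changes do not yet imply monotonicity, since changes may cluster on intermediate time scales. We therefore take limits at every scale. Interpolate the gaps linearly, which makes them 4-Lipschitz in fast time. A *window* is a sequence of intervals $W_n\subseteq J_n$ of lengths $h_n$ such that $\int_{W_n}z_n=o(h_n)$ and all blocks meeting $W_n$ have length $o(h_n)$.

Rescale $W_n$ to $[0,1]$ and divide the gaps by $h_n$. Along a subsequence, $h_n\to h$ and the following limits exist.

- The indicator that $\pi$ is the greedy policy converges weak-* to $w_\pi$, with $\sum_\pi w_\pi=1$.
- Its product with $p_k(s)$ converges weak-* to $w_{\pi,s}$, with $\sigma w_\pi\le w_{\pi,s}\le w_\pi$.
- The rescaled gap at $s$ converges uniformly, either to $+\infty$ or to a Lipschitz function $x_s\ge0$.

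In the finite case, (4) gives, almost everywhere,
$$x_s'=\sum_\pi w_{\pi,s}\big(v_\pi(s)-m(s)-hx_s\big).\tag{5}$$
A switch at $s$ requires $X_k(s)\le4\alpha_k$. So on a compact interval where $x_s>0$, the action at $s$ is constant for large $n$.

**Lemma 6.** *Consider a window on which the greedy actions outside $D\subseteq S$ are constant. For each of its limits, there is a nondecreasing $u:[0,1]\to\mathcal V$ such that, for almost every $t$, $w_\pi(t)>0$ implies $v_\pi=u(t)$.*

*Proof.* Pass to a subsequence on which the actions outside $D$ do not depend on $n$. We use induction on $|D|$, for all windows at once. The case $D=\emptyset$ is trivial. A state with $x_s=\infty$ can be removed from $D$, so assume there is none in $D$. Put
$$Z=\{t\in[0,1]:x_s(t)=0\text{ for all }s\in D\}.$$

*Outside $Z$.* Near any point outside $Z$, some state in $D$ has a constant action. By induction, $u$ exists and is nondecreasing on each component of the complement of $Z$. If $Z$ is empty, we are done.

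Suppose a component has its left endpoint in $Z$. Just after that endpoint, $u$ is constant. Since $x_s\ge0$, equation (5) gives $u\ge m$ on $D$ there. The inequality is strict at some $s\in D$, because otherwise all these gaps would remain zero. By monotonicity and (5), this $x_s$ cannot return to zero.

Hence $Z$ is an interval $[z_-,z_+]$, and $u\ge m$ on $D$ after $z_+$. Before $z_-$, we have $u\le m$ on $D$, since otherwise some $x_s$ could not reach zero.

It remains to show that, almost everywhere on $Z$, $w_\pi>0$ implies $v_\pi=m$ on $D$. Lemma 1(a) then shows that these policies share one value, and that the three pieces of $u$ are in nondecreasing order.

*Inside $Z$.* Suppose this fails. The right side of (5) vanishes almost everywhere on $Z$. So there are $s\in D$, a policy $\pi$ with $v_\pi(s)>m(s)$, and $z'<z_+$ with $\int_{z_-}^{z'}w_\pi>0$. In the corresponding part of $W_n$, the policy $\pi$ is greedy for a fraction of time that is bounded below.

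Let $\eta_n\to0$ slowly. By the Hardy–Littlewood maximal inequality, all $\tau\in W_n$ outside a set of measure $o(h_n)$ satisfy
$$\int_\tau^t z_n\le\eta_n(t-\tau)\qquad\text{for all }t\in W_n,\ t>\tau.\tag{6}$$
Choose such a time $\tau_n$, in the part just described, at which $\pi$ is greedy.

By (6), the block of $\tau_n$ and any fixed number of subsequent blocks contain no change for large $n$. The value therefore stays $v_\pi$ for a time $l_n$, where $l_n=o(h_n)$ and the blocks from $\tau_n$ on have length $o(l_n)$.

Put $d=3\sigma\delta$, and write $X(t)$ for the unscaled gap at $s$. Let $\tau_n'$ be the first $t\ge\tau_n+l_n$ with
$$X(t)-X(\tau_n)\le\tfrac d2(t-\tau_n).$$
This time exists within the part of $W_n$ corresponding to $Z$, because $X=o(h_n)$ there. By (6), the intervals $[\tau_n,\tau_n']$ form a new window.

Take a limit of this window, and let $y$ be the limit of the rescaled increments $X(t)-X(\tau_n)$. The unscaled gap tends to zero, so (4) gives
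$$y'=\sum_{\pi'}w_{\pi',s}\big(v_{\pi'}(s)-m(s)\big),$$
with the weights of the new window. The stopping rule gives $y(1)\le d/2$. We also have $y(t)\ge dt/2$ on all of $[0,1]$. After the initial stretch of length $l_n$, this follows from the stopping rule. On that stretch, it follows from $y'\ge d$.

The rescaled gap at $s$ is therefore positive on $(0,1]$. The induction hypothesis applies with $D\setminus\{s\}$ on every compact subinterval of $(0,1]$, so the value is nondecreasing on $(0,1]$. Since $y>0$ just after zero, the value at $s$ exceeds $m(s)$ there, and hence throughout. By (3), $y'\ge d$ almost everywhere. This contradicts $y(1)\le d/2$. ∎

We now pass from fast to slow time.

**Proposition 2.** *There is an integer $N$, depending only on the MDP and $\sigma$, with the following property. For every $\eta>0$ there is $\bar\varepsilon(\eta)>0$ such that, on a regular path with $\varepsilon\le\bar\varepsilon(\eta)$, every late slow interval of length 1 carries a $\mathcal V$-valued step function with at most $N$ pieces. This function differs from the greedy value for slow time at most $\eta$.*

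*Proof.* Let $u_j$ be a value that occupies the largest part of the fast interval $[j,j+1)$. For $\eta'<1/|\mathcal V|$, call $j$ *$\eta'$-calm* if $[j-1,j+2)$ has loss at most $\lambda(\eta')$.

If $\varepsilon\le\lambda(\eta')$, Proposition 1 gives $u_{j-1}\le u_j\le u_{j+1}$ at every late calm index. If moreover $u_{j-1}=u_{j+1}$, then the greedy value equals $u_j$ on $[j,j+1)$ outside a set of measure $\eta'$.

By Lemma 3(c), a late slow interval of length 1 contains at most $C/\lambda(\eta')$ indices that are not calm. Take $\eta'=1/(2|\mathcal V|)$. Between two indices that are not calm, $u_j$ changes fewer than $|\mathcal V|$ times. This bounds the number of pieces of $(u_j)$ by a constant $N$.

For any smaller $\eta'$, the slow time on which $(u_j)$ differs from the greedy value is at most
$$\eta'+\varepsilon\big(C/\lambda(\eta')+2N+2\big).$$
Choose $\eta'$ small, and then $\varepsilon$. ∎

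#### A.2.4 Step 2: One Epoch Eliminates the Inferior Actions

Let $\Delta\in(0,1]$ be a lower bound on all nonzero numbers $|q_v(s,a)-v(s)|$ with $v\in\mathcal V$. An *epoch* is a slow interval $[\theta-T,\theta]$. Let $f_{v,T}(\theta)$ be the slow time in it during which the greedy value differs from $v$.

**Proposition 3.** *For every $T\in(0,1]$ there is $\eta(T)\in(0,T)$ with the following property. On a regular path with $\varepsilon\le\eta(T)$, suppose that $\theta$ is late and $f_{v,T}(\theta)\le\eta(T)$. Then:*

*(i) some episode of the epoch has $\|V_k-v\|_\infty\le\Delta/2$;*

*(ii) the greedy policy at slow time $\theta$ lies in $B_v$.*

*Proof.* Write $\eta=\eta(T)$ and $\zeta=\sigma\Delta T/40$. Call episode $k$ *typical* if $v_k=v$. Here $o(1)$ refers to $\theta\to\infty$ on the given path.

*The greedy estimates approach $v$.* Put $\Phi_k=\|V_k-v\|_2^2$. By (1) and Lemma 3(b), up to terms of a convergent series (2),
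$$\Phi_{k+1}-\Phi_k\le-2\sigma\alpha_k\Phi_k+C\alpha_k\mathbf 1\{v_k\ne v\}+C\ell_k+C\alpha_k^2 .$$
Summing over a quarter of the epoch and using Lemma 3(c) gives $\sum\alpha_k\Phi_k\le C(1+\eta/\varepsilon)$. For small $\eta$, the typical episodes in that quarter have weight at least $T/(8\varepsilon)$. One of them therefore has $\Phi_k\le C(\varepsilon+\eta)/T\le\zeta^2$, provided $\eta$ is small enough. This proves (i). Choose such episodes $k_0$ and $k_1$ in the first and last quarters.

*Inferior actions fall behind.* Fix $(s,a)\notin B_v$ and put $Y_k=\rho_k(s,a)$. By the definition of $\rho$ and Lemma 3(a), $Y_{k+1}-Y_k\le\alpha_k\xi_k$, where
$$\xi_k=\begin{cases}I_k(s,a)\big(G_k(s,a)-Y_k\big)&\text{if }a\ne\pi_k(s),\\ 2e_k&\text{if }a=\pi_k(s).\end{cases}$$
The conditional mean of $\xi_k$ is always at most $C\varepsilon$. In a typical episode, $a$ is not greedy and its mean return is at most $v(s)-\Delta$. If also $Y_k\ge v(s)-\Delta/2$, the conditional mean is at most $-\sigma\varepsilon\Delta/2$.

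Let $k$ be in the last quarter. If $Y_j\ge v(s)-\Delta/2$ for all $k_0\le j\le k$, then (2) and $Y_{k_0}\le V_{k_0}(s)$ give
$$Y_k\le v(s)+\zeta-\sigma\Delta T/4+C\eta+o(1).$$
Otherwise, sum from the last $j$ at which the inequality fails. This gives $Y_k\le v(s)-\Delta/2+C\eta+o(1)$. For small $\eta$, both cases yield
$$\rho_k(s,a)\le v(s)-8\zeta\qquad\text{throughout the last quarter.}\tag{7}$$

*Inferior actions stay out of play.* The policy $\pi_{k_1}$ has value $v$, so it lies in $B_v$. Suppose that $\pi_{k_1},\dots,\pi_k$ lie in $B_v$, with $k$ in the epoch. By Lemma 1(b), their values are at least $v$. For $k_1\le j\le k$,
$$V_{j+1}(s)\ge V_j(s)+\alpha_jI_j(s)\big(G_j(s)-V_j(s)\big),$$
and the last term has nonnegative conditional mean whenever $V_j(s)\le v(s)$. Summing from the last $j$ with $V_j(s)\ge v(s)-\zeta$ and using (2), we get $V_{k+1}(s)\ge v(s)-2\zeta$.

A pair outside $B_v$ is not greedy at $k$, so (7) gives $Q_{k+1}(s,a)\le v(s)-8\zeta+2\alpha_k$. It is therefore not greedy at $k+1$ either. Induction on $k$ proves (ii). ∎

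#### A.2.5 Step 3: Induction over Epochs

Put $T_1=1/N$ and $T_{i+1}=\eta(T_i)/(4N)$. Define
$$\eta_*=\tfrac14\min_{i\le|\mathcal V|+1}\eta(T_i),\qquad \varepsilon_0=\min\{1/10,\ \eta_*,\ \bar\varepsilon(\eta_*)\}.$$

**Proposition 4.** *On a regular path with $\varepsilon\le\varepsilon_0$, there are $v\in\mathcal V$ and $i\le|\mathcal V|$ such that $f_{v,T_i}(\theta)\le\eta(T_i)$ for all late $\theta$.*

*Proof.* Say that *round $i$ begins at $\theta$ with value $v$* if $f_{v,T_i}(\theta)\le\eta(T_i)/2$. One of the pieces in Proposition 2 has length at least $1/N$. So round 1 begins at arbitrarily late times, and we choose one late enough for all the applications below.

Suppose round $i$ begins at $\theta$ with value $v$. If the continuous function $f_{v,T_i}$ never reaches $\eta(T_i)$ afterwards, we are done. Otherwise, let $\theta'$ be the first time it does. By Proposition 3 and Lemma 1(b), all greedy values on $[\theta,\theta']$ are at least $v$.

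Times before $\theta$ contribute at most $\eta(T_i)/2$ to $f_{v,T_i}(\theta')$. So within $[\theta'-1,\theta']$, the greedy value is a strict improvement on $v$ for slow time at least $\eta(T_i)/2$.

Apply Proposition 2 with error $\eta_*$ to this interval. Some piece has a value $v'\ge v$ with $v'\ne v$, and its length is at least
$$\big(\eta(T_i)/2-\eta_*\big)/N\ge T_{i+1}.$$
At the end of that piece, $f_{v',T_{i+1}}\le\eta_*$. Hence round $i+1$ begins with value $v'$. The values increase strictly, so there are at most $|\mathcal V|$ rounds. ∎

#### A.2.6 Formal Theorem

**Theorem 1.** *For every MDP as in Section 3.1 and every $\sigma\in(0,1]$, there is $\varepsilon_0>0$ with the following property. Consider any $(\sigma,\varepsilon)$-run with $0<\varepsilon\le\varepsilon_0$, any initial table, step sizes as in Section 3.2, and either update rule. Almost surely, $\pi_k$ is optimal for all large $k$, and $Q_k\to q^*$.*

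*Proof.* Almost every path is regular. Take $v$ from Proposition 4. By Proposition 3(ii), all late policies lie in $B_v$, so $v_k\ge v$ and $q_{v_k}\ge q_v$.

By (1) and (2), every entry obeys
$$Q_{k+1}=Q_k+\alpha_kp_k(q_{v_k}-Q_k)+\beta_k,\tag{8}$$
where $p_k\ge\sigma\varepsilon$ and $\sum_k\beta_k$ converges. Since $\sum_k\alpha_k=\infty$, it follows that $\liminf_kQ_k\ge q_v$.

If $q_v(s,a)>v(s)$ for some pair, then $\liminf_kV_k(s)\ge v(s)+\Delta$. This contradicts Proposition 3(i), which applies to every late epoch of length $T_i$. Thus $v$ satisfies the Bellman optimality equation, and all late policies are optimal. Then $q_{v_k}=q^*$ in (8), which gives $Q_k\to q^*$. ∎

### A.3 Proof of Theorem 2

**The MDP.** Choose $\beta\in(1/2,\gamma)$ and $c\in(0,1)$ with $\beta(1+c)>1$. Put
$$d_j=\big(\beta(1+c)\big)^j,\qquad c_0=1,\qquad c_j=c\beta d_{j-1}\quad(j\ge1).$$
Then $d_j=c_j+\beta d_{j-1}$. Choose $L\ge1$ with $\beta d_L\ge2$. Let $10\zeta$ be the smallest of the positive numbers $c_0,\dots,c_L$ and $\beta d_{j-1}-c_j$ for $1\le j\le L$. Choose $n\ge2$ with $\beta^n\le\zeta$.

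The states $(i,j)$, with $i\in\mathbb Z/n\mathbb Z$ and $0\le j\le L$, form a ring. The successor of $(i,j)$ is $(i,j-1)$ for $j\ge1$, and the successor of $(i,0)$ is $(i-1,L)$.

- Action 0 has reward zero. It leads to the successor with probability $\beta/\gamma$ and terminates otherwise.
- Action 1 at $(i,j)$ has reward $-c_j$. It terminates if $j=0$ and otherwise moves like action 0.

Each move is thus discounted by $\beta$ in expectation. The unique optimal policy uses action 0 everywhere. Let $Q^\circ$ be the table of immediate rewards. The initial table is $Q^\circ$, except that $Q_1((0,0),0)=-2$.

**The starts.** To *probe* a state is to start there, taking the greedy action with probability $\kappa/(\kappa+1)$. In each episode, with a small probability $\eta\le1/2$, we probe a uniformly random state. Otherwise we follow a schedule.

The schedule has stages $i=0,1,2,\dots$, where $i$ is read modulo $n$ in state names. Each stage has $L+2$ phases of length $T$ in the time $t_k=\sum_{l<k}\alpha_l$.

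- *Locking phase.* If action 0 is greedy at some $(i,j)$ with $j\ge1$, take the smallest such $j$ and start at $((i,j),0)$. Otherwise probe $(i+1,0)$.
- *Repair phases.* Probe $(i,0),(i,1),\dots,(i,L)$ in this order, for one phase each.

These starts are strictly exploring. They are $\kappa$-dominant because they mix probes and greedy starts.

**Error bounds.** In this proof, $C$ depends only on the MDP. All entries are bounded by $C$. Consider the event that, for every entry, all partial sums of the martingale part of its increments have absolute value at most $\eta$. By Kolmogorov's inequality, it has probability at least $1-C\sum_k\alpha_k^2/\eta^2$.

We choose $T$ large and then $\eta$ small. Finally, we take $\sum_k\alpha_k^2$ so small that this probability is at least $p$ and all $\alpha_k\le\eta$. On this event, two facts hold.

**(F1)** An entry that the schedule does not select moves by at most $C\eta(1+T)\le\zeta$ during $n$ stages.

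**(F2)** Suppose that, in some phase, the schedule selects a state only through probes, and does so for total time at least $T/2$. Suppose also that one of its pairs has the same mean return $q$ whenever the schedule calls for such a probe. At the end of the phase, the entry of this pair differs from $q$ by at most
$$Ce^{-T/(4\kappa+4)}+C\eta(1+T)\le\zeta.$$

For (F2), the distance to $q$ contracts at rate at least $1/(2\kappa+2)$ while probes are scheduled. The uniformly random probes and the noise add a perturbation with partial sums at most $C\eta(1+T)$. Summation by parts gives the bound.

**The cycle.** We show by induction that the following holds at the beginning of stage $i$.

- The state $(i,0)$ is *locked*. At the end of the last phase that selected it, or initially, its entry for action 0 was at most $-2+\zeta$ and its entry for action 1 was at least $-1-\zeta$.
- Every other state is *clean*. At the end of its last repair, or initially, both its entries were within $2\zeta$ of $Q^\circ$.

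This is true for $i=0$. Every state is repaired once in every $n$ stages. By (F1), a locked state has greedy action 1, and a clean state has greedy action 0, until the schedule next selects it.

Consider the locking phase. Whenever the schedule calls for $((i,j),0)$, action 1 is greedy at $(i,0),\dots,(i,j-1)$. The mean return of this pair is then
$$-\beta d_{j-1}\le-c_j-10\zeta.$$
Its entry is at least the entry of action 1 at $(i,j)$. The schedule does not select that action in this phase, so its entry is at least $-c_j-3\zeta$. Each such call therefore lowers the entry of action 0 at mean rate at least $7\zeta(1-\eta)$.

The entries are bounded, and the perturbations total at most $\zeta$. So these calls take total time at most $CL/\zeta$, which is less than $T/4$ for large $T$.

For the rest of the phase, the schedule probes $(i+1,0)$ while action 1 is greedy at all of $(i,0),\dots,(i,L)$. The two mean returns are $-\beta d_L\le-2$ and $-1$. By (F2), the state $(i+1,0)$ ends the phase locked.

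Now consider the repair of $(i,j)$. From its successor on, the greedy policy passes through clean states until it stops at the locked state $(i+1,0)$. That state is at least $(n-1)(L+1)\ge n$ moves from $(i,j)$. Both mean returns at $(i,j)$ are therefore constant during the phase and within $\beta^n\le\zeta$ of $Q^\circ$. By (F2), the state ends the phase clean. Applying this for $j=0,\dots,L$ in order completes the induction.

Action 1 is greedy at $(i,0)$ throughout the locking phase of stage $i$, and at $(i+1,0)$ throughout its repair phases. Hence no $\pi_k$ is optimal. ∎
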